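\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dA}{\mathbb A}
\newcommand{\dC}{\mathbb C}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dT}{\mathbb T}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\sD}{\mathscr D}
\newcommand{\sG}{\mathscr G}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
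\newcommand{\sfR}{\mathsf R}
\newcommand{\sfT}{\mathsf T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\rH}{\mathrm H}
\newcommand{\rK}{\mathrm K}
\newcommand{\rL}{\mathrm L}
\newcommand{\rU}{\mathrm U}
\newcommand{\rV}{\mathrm V}
\newcommand{\tc}{\mathtt c}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\lr}{\mathrm{lr}}
\newcommand{\mnm}{\mathrm{min}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\tp}[1]{{}^{\mathrm t}#1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of R=T]{A short proof of R=T for rigid conjugate self-dual Galois representations}
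\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Liu, Tian, Xiao, Zhang, and Zhu that R=T holds at almost all primes for a regular algebraic conjugate self-dual cuspidal representation with a supercuspidal component. We show directly that both rings equal the coefficient ring, and obtain the rigidity of the residual representations as a corollary. We also simplify the proof of their R=T theorem at a single rigid prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a CM extension $F/F^+$ and an integer $N\geq 2$. Liu, Tian, Xiao, Zhang, and Zhu \cite{LTXZZ} proved two theorems on conjugate self-dual Galois representations of $F$, without assuming that the relevant places of $F^+$ split in $F$. The first is an R=T theorem for a \emph{rigid} residual representation. The second says that almost all residual representations of an automorphic representation with a supercuspidal component are rigid. The two combine to give \cite[Theorem~1.0.1]{LTXZZ}. In this article, we prove that theorem directly, and afterwards give shorter proofs of the other two.

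The statement involves
\begin{itemize}
\item a regular algebraic conjugate self-dual cuspidal (RACSDC) representation $\Pi$ of $\GL_N(\dA_F)$, of archimedean weights $\xi=(\xi_{\tau,i})$; we put $a\coloneqq\min\xi_{\tau,i}$ and $b\coloneqq\max\xi_{\tau,i}+N-1$, so that $a+b=N-1$;

\item a number field $E\subseteq\dC$ over whose completions the Galois representations $\rho_{\Pi,\lambda}$ of $\Pi$ are defined;

\item a finite set $\Sigma^+$ of finite places of $F^+$, containing those above the rational primes ramified in $F$, outside which $\Pi$ is unramified.
\end{itemize}
For a prime $\lambda$ of $E$, let $\ell$ be its residue characteristic and $O_\lambda$ the valuation ring of $E_\lambda$. Let $\Lambda$ consist of those $\lambda$ for which the reduction $\bar\rho_{\Pi,\lambda}$ is not absolutely irreducible, or $\ell$ lies below $\Sigma^+$, or $\ell<b-a+2$. For $\lambda\notin\Lambda$, let $\sfR_\lambda$ be the universal ring for conjugate self-dual deformations of $\bar\rho_{\Pi,\lambda}$ that are Fontaine--Laffaille above $\ell$ and unramified away from $\Sigma^+$ and $\ell$. Nothing is imposed at $\Sigma^+$.

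We call $(\rV,\rK)$ a \emph{pair for $\Pi$} if
\begin{itemize}
\item $\rV$ is a hermitian space over $F$ of rank $N$;

\item $\rK=\prod_v\rK_v\subseteq\rU(\rV)(\dA_{F^+}^\infty)$ is neat and open compact, and $\rK_v$ is the stabilizer of a self-dual lattice when $v\notin\Sigma^+$;

\item $\Pi$ is the base change of a cuspidal representation of $\rU(\rV)(\dA_{F^+})$ having a nonzero $\rK$-fixed vector.
\end{itemize}
The Shimura variety $\Sh(\rV,\rK)$, of dimension $d(\rV)$, carries an $O_\lambda$-linear local system $\sL_\xi$. Let $H_\lambda$ be the localization of $\rH^{d(\rV)}(\Sh(\rV,\rK),\sL_\xi)$ at the maximal ideal attached to $\bar\rho_{\Pi,\lambda}$ of the spherical Hecke algebra over $O_\lambda$ away from $\Sigma^+$ and $\ell$. Let $\sfT_\lambda$ be the image of this algebra in $\End(H_\lambda)$.

\begin{theorem}\label{th:main}
There is a finite set $\Lambda_0$ of primes of $E$ such that the following hold for every $\lambda\notin\Lambda\cup\Lambda_0$.
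\begin{enumerate}
\item We have $\sfR_\lambda=O_\lambda$.

\item For every pair $(\rV,\rK)$ for $\Pi$ with $d(\rV)\leq 1$, we have $\sfT_\lambda=O_\lambda$, and $H_\lambda$ is finite free over $\sfT_\lambda$. In particular, there is a canonical isomorphism $\sfR_\lambda\xrightarrow{\sim}\sfT_\lambda$ of local complete intersections.
\end{enumerate}
If $\Pi$ is supercuspidal at some finite place, then $\Lambda$ is finite.
\end{theorem}

This contains \cite[Theorem~1.0.1]{LTXZZ}. The proof given there develops local deformation theory at nonsplit places, proves rigidity by constructing automorphic lifts on all local components, and then patches. We argue in the opposite order, in three steps.
\begin{enumerate}
\item[(i)] The ring $\sfR_\lambda$ is finite over $O_\lambda$ and needs no more relations than generators. So it has no $\ell$-torsion.

\item[(ii)] Its points in characteristic zero are automorphic, of conductor bounded independently of $\lambda$. So for large $\ell$ the only one is $\rho_{\Pi,\lambda}$.

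\item[(iii)] The tangent space at that point is a Selmer group in characteristic zero, which vanishes.
\end{enumerate}
Hence $\sfR_\lambda=O_\lambda$. The count of relations in (i) then forces the local groups $\rH^2$ at $\Sigma^+$ to vanish, and this turns out to be exactly rigidity.

These steps quote three published consequences of the Taylor--Wiles method (Proposition \ref{pr:quoted}): a finiteness theorem, an automorphy lifting theorem, and Allen's theorem on adjoint Selmer groups. Results of the first two kinds also enter the proof of \cite[Theorem~4.2.6]{LTXZZ}, where they must be adapted to nonsplit places; we need them only as published. The third is an additional input. None of them controls torsion: the ring $O_\lambda[x]/(x^2,\ell x)$ is consistent with all three. The integral information comes from (i). At nonsplit places it rests on an averaging argument (Lemma \ref{le:average}), which replaces the explicit constructions of \cite[\S\S3.2--3.4]{LTXZZ}.

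Several ideas are borrowed. Deducing flatness from finiteness and a count of relations is the method of B\"ockle \cite{Boc99} and Khare--Wintenberger \cite{KW09}. The absence of congruences at large primes was used to study deformation rings by Weston \cite{Wes04}, by Guiraud \cite{Gui}, and in \cite{LTXZZ}. Guiraud's work is the closest to Theorem \ref{th:main}(1): under additional hypotheses, he derives from a minimal R=T theorem that the minimal deformation ring is the coefficient ring for almost all $\lambda$. Lemma \ref{le:cyclotomic} shortens an argument of Gee recorded in \cite[\S4.2]{LTXZZ}. Lemma \ref{le:average} is a form of the familiar smoothness of fixed loci for groups of invertible order. In \S\ref{ss:fixed}, the auxiliary primes are Thorne's \cite{Tho12}, and the replacement of patching by a freeness criterion is Brochard's \cite{Bro17}. An orthogonal analogue of \cite{LTXZZ}, proved through rigidity and patching, is due to Peng--Whitmore \cite{PW}.

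Section \ref{ss:2} recalls the automorphic background and proves three lemmas on large primes. Section \ref{ss:3} proves Theorem \ref{th:main}. Section \ref{ss:4}, which is not needed for that proof, recovers \cite[Theorems~4.2.6 and~3.6.3]{LTXZZ}.

\subsubsection*{Notations and conventions}
\begin{itemize}
\item $\Gamma_L$ is the absolute Galois group of a field $L$, and $\tc\in\Gamma_{F^+}$ is a complex conjugation. The quadratic character of $F/F^+$ is $\eta$. The $\ell$-adic cyclotomic character is $\epsilon$; it has Hodge--Tate weight $-1$.

\item Given a finite place $v$ of $F^+$, we write $\|v\|$ for its residue cardinality, $w$ for a place of $F$ above it, and $\phi_v,\phi_w$ for arithmetic Frobenius elements.

\item $\Sigma^+_\ell$ (resp.\ $\Sigma^+_\bad$) is the set of places of $F^+$ above $\ell$ (resp.\ above the rational primes ramified in $F$).

\item $\iota$ denotes an isomorphism $\dC\simeq\Ql$, which induces $\lambda$ when $\lambda$ is given.

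\item We use freely the Euler characteristic formulas and duality theorems of Galois cohomology \cite[Chapters~VII and~VIII]{NSW}.
\end{itemize}

\section{Preparation}\label{ss:2}

From now on $\ell$ is odd, and $\sO$ is the valuation ring of a finite extension of $\dQ_\ell$ in $\Ql$, with maximal ideal $\lambda$ and residue field $k$.

\subsection{Conjugate self-dual representations}\label{ss:selfdual}

In this subsection, we recall the formalism of \cite[\S2.1]{CHT08}. The group $\sG_N=(\GL_N\times\GL_1)\rtimes\{1,\fc\}$ is defined by $\fc(g,u)\fc^{-1}=(u\,\tp{g}^{-1},u)$. It has a character $\nu$ with $\nu(g,u)=u$ and $\nu(\fc)=-1$. In its representation $\ad$ on $N\times N$ matrices, $(g,u)$ acts through conjugation by $g$ and $\fc$ acts by $x\mapsto-\tp{x}$. The trace form is invariant. We only consider homomorphisms $r$, from $\Gamma_{F^+}$ or a decomposition group to $\sG_N(A)$, under which exactly the elements of $\Gamma_F$ go to $\GL_N\times\GL_1$. We write $r^\natural$ for the $\GL_N$-component on these elements.

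Extending $\rho\colon\Gamma_F\to\GL_N(A)$ to such an $r$ with $\nu\circ r=\chi$ amounts to giving $B\in\GL_N(A)$ with
\[
\rho^\tc=B(\chi\rho^\vee)B^{-1},\qquad \tp{B}=-\chi(\tc)B.
\]
Suppose that $\bar r$ extends an absolutely irreducible $\bar\rho$ over $k$. By Schur's lemma, the sign $\chi(\tc)$ is determined by $\bar\rho$ and $\chi|_{\Gamma_F}$. Moreover, a lifting $\rho$ of $\bar\rho$ to a finite extension of $\sO$ with $\rho^\tc\simeq\chi\rho^\vee$ extends to a lifting of $\bar r$, as one sees by scaling $B$.

\subsection{Automorphic representations and cohomology}

In this subsection, we record the standard facts that we need; they are also the background of \cite{LTXZZ}.

\begin{proposition}\label{pr:galois}
An RACSDC representation $\Pi$ of weights $\xi$ is everywhere tempered, and its Satake parameters are algebraic numbers. For every $\iota$, there is a semisimple $\rho_{\Pi,\iota}\colon\Gamma_F\to\GL_N(\Ql)$ such that
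\begin{enumerate}
\item it is de Rham above $\ell$, with regular Hodge--Tate weights that lie in $[a,b]$ and determine $\xi$;

\item its Frobenius semisimple Weil--Deligne representation at every finite place $w$ is $\iota\rec(\Pi_w|\det|^{(1-N)/2})$;

\item if irreducible, it extends to $\sG_N$ with similitude character $\eta^N\epsilon^{1-N}$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite{Clo90,CH13,Car12,Car14}, and \cite{BC11} for (3).
\end{proof}

Let $\rV$ be any hermitian space of rank $N$, and $\rK$ a neat level that is hyperspecial above $\ell$. Consider the spherical Hecke algebra over $\sO$ away from a sufficiently large finite set. A maximal ideal $\fm$ is \emph{attached to} $\bar\rho\colon\Gamma_F\to\GL_N(k)$ if its Satake parameters match $\bar\rho$ under the normalization in (2) above.

\begin{proposition}\label{pr:cohomology}
Suppose that $\fm$ is attached to an absolutely irreducible $\bar\rho$. Put $H\coloneqq\rH^{d(\rV)}(\Sh(\rV,\rK),\sL_\xi)_\fm$.
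\begin{enumerate}
\item The Hecke module $H\otimes_\sO\Ql$ is a direct sum of copies of $\iota(\pi^\infty)^\rK$. Here $\pi$ runs through the cuspidal representations whose base change $\Pi'$ is RACSDC of weights $\xi$ with $\bar\rho_{\Pi',\iota}\simeq\bar\rho$, and each such $\pi$ occurs. For every $v$, $\Pi'_v$ is the local base change of $\pi_v$.

\item If $d(\rV)\leq 1$, then $H$ is torsion free.
\end{enumerate}
\end{proposition}

\begin{proof}
By the endoscopic classification (\cite{Mok15}, \cite[Theorem~1.7.1]{KMSW}; see also \cite{CZ}), a cuspidal representation of a unitary group has an isobaric base change with the transferred infinitesimal character. If this base change is cuspidal, then it is the local base change at every place. By \cite{Fra98}, the cohomology is the direct sum of the cuspidal cohomology and of a part whose eigensystems are induced from proper Levi subgroups. These induced eigensystems, and the cuspidal ones with noncuspidal base change, match direct sums of Galois representations of smaller dimension \cite{HLTT}. So they disappear after localizing at $\fm$. Each $\pi$ as in (1) is a discrete series at infinity, hence contributes in degree $d(\rV)$. This gives (1).

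Part (2) is clear if $d(\rV)=0$. If $d(\rV)=1$, it suffices to show that $\rH^0(\Sh(\rV,\rK),\sL_\xi/\lambda)_\fm=0$. Shrinking $\rK$ above $\ell$ makes $\sL_\xi/\lambda$ constant. By strong approximation, locally constant functions on the Shimura variety factor through the determinant. Their eigensystems therefore match sums of characters, and do not match $\bar\rho$.
\end{proof}

\subsection{Large primes}

In this subsection, we determine the primes to be discarded. Let $\Pi$, $E$, $\Sigma^+$ be as in the introduction.

\begin{lemma}\label{le:supercuspidal}
If some $\Pi_w$ is supercuspidal, then $\Lambda$ is finite.
\end{lemma}

\begin{proof}
The representation $\sigma\coloneqq\rec(\Pi_w|\det|^{(1-N)/2})$ of the Weil group is irreducible. Choose $g_1,\dots,g_{N^2}$ such that the $\sigma(g_i)$ form a basis of the matrix algebra, so that $D\coloneqq\det(\tr\sigma(g_ig_j))\neq 0$. If $w\nmid\ell$, then $\iota D=\det(\tr\rho_{\Pi,\lambda}(g_ig_j))$ for every $\iota$ inducing $\lambda$. In particular, $D\in E$. If moreover $D$ is a unit at $\lambda$, then the $\bar\rho_{\Pi,\lambda}(g_i)$ span the matrix algebra, and $\bar\rho_{\Pi,\lambda}$ is absolutely irreducible.
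\end{proof}

\begin{lemma}\label{le:cyclotomic}
If $\lambda\notin\Lambda$ and $\ell-1>N(b-a)$, then $\bar\rho_{\Pi,\lambda}|_{\Gamma_{F(\zeta_\ell)}}$ is absolutely irreducible.
\end{lemma}

\begin{proof}
Put $\bar\rho\coloneqq\bar\rho_{\Pi,\lambda}\otimes\Fl$. Its restriction to $\Gamma_{F(\zeta_\ell)}$ is semisimple. The endomorphism algebra of the restriction is a sum of characters of $\Gal(F(\zeta_\ell)/F)$, in which the trivial character occurs once. Let $\theta$ be one of these characters; we must show that $\theta=1$. We have $\bar\rho\simeq\bar\rho\otimes\theta$, so $\theta^N=1$.

Take $w\mid\ell$. By \cite[Th\'eor\`eme~5.3]{FL82}, for sufficiently divisible $f$, the characters of inertia at $w$ occurring in $\bar\rho$ have the form $\omega_f^{-\sum_{i<f}n_i\ell^i}$ with $n_i\in[a,b]$. Here $\omega_f$ is a fundamental character, of order $\ell^f-1$. On inertia, $\theta$ is a ratio of two such characters. So it equals $\omega_f^n$ with
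\[
|Nn|\leq N(b-a)\frac{\ell^f-1}{\ell-1}<\ell^f-1.
\]
Now $\theta^N=1$ gives $n=0$. As $F(\zeta_\ell)/F$ is totally ramified at $w$, we get $\theta=1$.
\end{proof}

\begin{lemma}\label{le:isolated}
The following holds for all but finitely many $\ell$ and all $\iota$. If $\Pi'$ is RACSDC of weights $\xi$, unramified outside $\Sigma^+$, and $\rho_{\Pi',\iota}$ has the same semisimplified reduction as $\rho_{\Pi,\iota}$, then $\Pi'\simeq\Pi$.
\end{lemma}

\begin{proof}
Let $w$ lie above $\Sigma^+$; we may assume $w\nmid\ell$. The wild inertia group at $w$ has pro-order prime to $\ell$, so the two Galois representations have isomorphic restrictions to it. Thus the conductor exponent of $\Pi'_w$ is at most $N$ plus the Swan conductor of $\Pi_w$. By the existence of new vectors \cite{JPSS} and the finite dimensionality of spaces of automorphic forms, $\Pi'$ lies in a finite set independent of $\ell$ and $\iota$.

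For each member $\Pi'\not\simeq\Pi$ of this set, strong multiplicity one gives a place outside $\Sigma^+$ at which the Frobenius polynomials of $\Pi$ and $\Pi'$ differ. Choose a nonzero coefficient of the difference; it is an algebraic number. It remains to discard the prime below this place, and the primes $\ell$ such that this number is not a unit at all places above $\ell$.
\end{proof}

\section{Deformation}\label{ss:3}

In this section, we fix $\bar r\colon\Gamma_{F^+}\to\sG_N(k)$ and a character $\chi=\eta^\mu\epsilon^{1-N}$ lifting $\nu\circ\bar r$. We put $\bar\rho\coloneqq\bar r^\natural$, $\rH^i_v\coloneqq\rH^i(F^+_v,\ad\bar r)$, and $h^i_v\coloneqq\dim_k\rH^i_v$. Liftings have coefficients in complete Noetherian local $\sO$-algebras $A$ with residue field $k$, and have similitude character $\chi$.

\subsection{Local deformation problems}

In this subsection, we descend smoothness from $F_w$ to $F^+_v$. A \emph{local deformation problem} is a closed formal subscheme $\sD$ of the space of liftings of a local representation, stable under conjugation by matrices congruent to $1$. Its first order liftings define a subspace $\rL(\sD)$ of the local $\rH^1$. A problem $\sD_w$ for $\bar\rho|_{\Gamma_{F_w}}$ defines a problem
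\[
\sD_v\coloneqq\{r\mid r^\natural\in\sD_w\}
\]
for $\bar r|_{\Gamma_{F^+_v}}$. If $v$ splits in $F$, the two are the same.

\begin{lemma}\label{le:average}
Let $v$ be nonsplit, and take $\gamma\in\Gamma_{F^+_v}\setminus\Gamma_{F_w}$. Suppose that $\sD_w$ is formally smooth over $\sO$, and that along with $\rho$ it contains every lifting isomorphic to $\chi\rho^{\gamma,\vee}$. Then $\sD_v$ is formally smooth over $\sO$.
\end{lemma}

\begin{proof}
Since $\ell$ is odd, restriction identifies $\rH^i_v$ with $\rH^i(F_w,\ad\bar r)^{\gamma=1}$. Let $A$ be Artinian, $I$ an ideal killed by $\fm_A$, and $r\in\sD_v(A/I)$. The obstruction to lifting $r$ to $A$ lies in $\rH^2_v\otimes I$. It vanishes because $r^\natural$ lifts. Choose a lifting $r'$ of $r$.

The classes $x\in\rH^1(F_w,\ad\bar r)\otimes I$ with $(1+x)r'^\natural\in\sD_w(A)$ form a nonempty affine subspace $X$, namely a coset of $\rL(\sD_w)\otimes I$. Conjugating by $r'(\gamma)$ shows that if $\rho=(1+x)r'^\natural$, then $(1+\gamma x)r'^\natural\simeq\chi\rho^{\gamma,\vee}$. So $X$ is stable under $\gamma$, and contains the invariant class $(x+\gamma x)/2$. This class is the restriction of some $y\in\rH^1_v\otimes I$, and $(1+y)r'\in\sD_v(A)$ lifts $r$.
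\end{proof}

\subsection{The Fontaine--Laffaille condition}

In this subsection, we take $v\in\Sigma^+_\ell$. Suppose that $\ell$ is unramified in $F$, that $\ell\geq b-a+2$, and that $\bar\rho|_{\Gamma_{F_w}}$ comes from a Fontaine--Laffaille module with regular weights in $[a,b]$. Let $\sD^\FL_w$ consist of the liftings whose Artinian quotients come from Fontaine--Laffaille modules with weights in $[a,b]$.\footnote{The interval is fixed throughout, as it is in the proofs of \cite[\S3.2]{LTXZZ}.} We use two facts from \cite{FL82} and \cite[\S2.4.1]{CHT08}.
\begin{itemize}
\item The problem $\sD^\FL_w$ is formally smooth over $\sO$.

\item A lifting to a finite flat $\sO$-algebra lies in $\sD^\FL_w$ if and only if it is crystalline with weights in $[a,b]$ after inverting $\ell$. Its labelled Hodge--Tate weights are then those of $\bar\rho$.
\end{itemize}

\begin{proposition}\label{pr:fl}
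The problem $\sD^\FL_v$ is formally smooth over $\sO$, and
\[
\dim\rL(\sD^\FL_v)-h^0_v=[F^+_v:\dQ_\ell]\tfrac{N(N-1)}{2}.
\]
\end{proposition}

\begin{proof}
Since $a+b=N-1$, the operation $\rho\mapsto\chi\rho^{\gamma,\vee}$ preserves the condition. So smoothness follows from Lemma \ref{le:average}. The relative dimension, computed at the closed point, is $N^2+\dim\rL(\sD^\FL_v)-h^0_v$.

We compute it again on the generic fiber, at an $\sO$-point $r$. Put $W\coloneqq(\ad r)[1/\ell]$. By the second fact, and since $F_w/F^+_v$ is unramified, the tangent vectors are the cocycles with class in $\rH^1_f(F^+_v,W)$. By \cite[Corollary~3.8.4]{BK90}, they form a space of dimension $N^2+\dim\mathrm D_{\mathrm{dR}}(W)/\mathrm{Fil}^0$. By regularity, $W$ has $N(N-1)/2$ negative weights at each embedding of $F^+_v$. The formula follows.
\end{proof}

\subsection{Flatness of the global deformation ring}\label{ss:flat}

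In this subsection, we carry out step (i) of the introduction, under the following assumption.

\begin{assumption}\label{as:global}
The prime $\ell\geq\max\{2(N+1),b-a+2\}$ is unramified in $F$, and $\bar\rho|_{\Gamma_{F(\zeta_\ell)}}$ is absolutely irreducible. We have $\chi=\eta^N\epsilon^{1-N}$ and $\bar\rho\simeq\bar\rho_{\Pi,\iota}$ with $\Pi$ RACSDC of weights $\xi$. Both $\Pi$ and $F/F^+$ are unramified outside a finite set $\Sigma^+$ disjoint from $\Sigma^+_\ell$.
\end{assumption}

Put $S\coloneqq\Sigma^+\cup\Sigma^+_\ell$. Let $\Gamma_S$ be the largest quotient of $\Gamma_{F^+}$ unramified at the finite places outside $S$, and put $\rH^i\coloneqq\rH^i(\Gamma_S,\ad\bar r)$. The invariants of $\Gamma_{F(\zeta_\ell)}$ in $\ad\bar r$ are the scalars, on which $\Gamma_S$ acts by $\eta$. Also $\chi(\tc)=-1$, so the invariants of a complex conjugation form an orthogonal Lie algebra. Hence
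\begin{equation}\label{eq:h0}
\rH^0=\rH^0(\Gamma_S,\ad\bar r(1))=0,\qquad h^0_v=\tfrac{N(N-1)}{2}\quad\text{for }v\mid\infty.
\end{equation}
In particular, deformations of $\bar r$ on $\Gamma_S$ are representable. Let $\sfR$ be the quotient of the universal ring defined by $\sD^\FL_v$ for $v\in\Sigma^+_\ell$. Restriction to $\Gamma_F$ is injective on $\rH^1$, so $\sfR$ is a quotient of a universal deformation ring of $\bar\rho$. It is therefore topologically generated by the traces of $r^\natural$ \cite{Car94}, where $r$ is a universal lifting.

We now state the three theorems that we quote.

\begin{proposition}\label{pr:quoted}
Under Assumption \ref{as:global}, the following hold.
\begin{enumerate}
\item Suppose that every place in $S$ splits in $F$. For each $v\in\Sigma^+$, let $C_v$ be the reduced closure of a geometrically irreducible component of the generic fiber of the lifting ring of $\bar\rho|_{\Gamma_{F_w}}$. Then the quotient of $\sfR$ defined by the conditions $C_v$ is finite over $\sO$.

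\item For every homomorphism $x\colon\sfR\to\Ql$ of $\sO$-algebras, $r_x^\natural\simeq\rho_{\Pi',\iota}$ for some RACSDC representation $\Pi'$.

\item If $r$ is an extension of $\rho_{\Pi,\iota}$ to $\sG_N$, then every class in $\rH^1(\Gamma_S,\ad r)$ that is crystalline above $\ell$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\bar\rho(\Gamma_{F(\zeta_\ell)})$ is adequate \cite[Theorem~A.9]{Tho12}, and Fontaine--Laffaille liftings are potentially diagonalizable \cite[Lemma~1.4.3]{BLGGT}. Part (1) is Thorne's finiteness theorem, in the form \cite[Theorem~2.3.2]{BLGGT}. The automorphic point that it requires is supplied by \cite[Theorem~4.4.1]{BLGGT}, applied to $\rho_{\Pi,\iota}$ above $\ell$ and to local liftings lying on no component but $C_v$. Part (2) is a case of \cite[Theorem~4.2.1]{BLGGT}, and (3) is a case of \cite[Theorem~A]{All16}. The last two theorems have no splitting hypothesis.
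\end{proof}

\begin{lemma}\label{le:relations}
Let $g$ be the dimension of the tangent space of $\sfR/\lambda$. Then
\[
\sfR\simeq\sO[[x_1,\dots,x_g]]/(f_1,\dots,f_g)
\]
for some $f_1,\dots,f_g$, and $\sum_{v\in\Sigma^+}h^2_v\leq g$.
\end{lemma}

\begin{proof}
Consider the localization maps
\[
\theta^1\colon\rH^1\to\bigoplus_{v\mid\ell}\rH^1_v/\rL(\sD^\FL_v),\qquad
\theta^2\colon\rH^2\to\bigoplus_{v\mid\ell}\rH^2_v.
\]
We have $g=\dim\ker\theta^1$. By Poitou--Tate duality and \eqref{eq:h0}, the map $\rH^2\to\bigoplus_{v\in S}\rH^2_v$ is surjective. So $\theta^2$ is surjective, and $\dim\ker\theta^2\geq\sum_{v\in\Sigma^+}h^2_v$.

Put $m\coloneqq[F^+:\dQ]N(N+1)/2$. The global Euler characteristic formula and \eqref{eq:h0} give $\dim\rH^1=\dim\rH^2+m$. By the local formula and Proposition \ref{pr:fl}, the target of $\theta^1$ has dimension $\sum_{v\mid\ell}h^2_v+m$. Subtracting, we obtain
\begin{equation}\label{eq:count}
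g=\dim\ker\theta^2+\dim\coker\theta^1,
\end{equation}
which proves the inequality.

Write $\sfR=P/J$ with $P=\sO[[x_1,\dots,x_g]]$. Put $A\coloneqq P/\fm_PJ$ and $I\coloneqq J/\fm_PJ$. As the $\sD^\FL_v$ are formally smooth, the obstruction to lifting $r$ from $\sfR$ to $A$ lies in $\ker\theta^2\otimes I$. Hence $r$ lifts to $A/I_1$, for a subspace $I_1\subseteq I$ of dimension at most $\dim\ker\theta^2$. Comparing this lifting with local liftings of $r$ in the $\sD^\FL_v$ gives a class in $\coker\theta^1\otimes I/I_1$, which is the obstruction to making it Fontaine--Laffaille. By \eqref{eq:count}, $r$ therefore has a Fontaine--Laffaille lifting to $A/I_2$, for a subspace $I_2\subseteq I$ of dimension at most $g$.

By universality, $A/I_2\to\sfR$ has a section. The section is surjective, since it is so on cotangent spaces modulo $\lambda$. Thus $I=I_2$, and $J$ is generated by $g$ elements.
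\end{proof}

\begin{proposition}\label{pr:flat}
The ring $\sfR$ is finite and flat over $\sO$.
\end{proposition}

\begin{proof}
We first prove finiteness, for which we may enlarge $\sO$. Write $F=F^+(\sqrt\delta)$. Choose a totally positive $\beta\in F^+$ that is close to $\delta$ at the places in $S$ and is a uniformizer at one place $u\notin S$. Put $L^+\coloneqq F^+(\sqrt\beta)$ and $L\coloneqq L^+F$. Then the places of $L^+$ above $S$ split in $L$, and so do the places of $F$ above $S$. As $L/F$ is ramified above $u$, the base change of $\Pi$ to $L$ is cuspidal \cite{AC89}, and $\bar\rho(\Gamma_{L(\zeta_\ell)})=\bar\rho(\Gamma_{F(\zeta_\ell)})$. So Assumption \ref{as:global} holds for $L/L^+$. The corresponding ring surjects onto $\sfR$, because restriction to $\Gamma_{L^+}$ is injective on $\rH^1$. We may thus assume that all places in $S$ split in $F$.

For $v\in\Sigma^+$, the lifting ring of $\bar\rho|_{\Gamma_{F_w}}$ is flat over $\sO$ \cite[Theorem~2.5]{Sho18}, so for $\sO$ large its spectrum is the union of the possible $C_v$. Hence, for every prime ideal $\fp$ of $\sfR$, the ring $\sfR/\fp$ is a quotient of one of the rings in Proposition \ref{pr:quoted}(1). As $\sfR$ has a finite filtration with graded pieces of the form $\sfR/\fp$, it is finite over $\sO$.

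It follows that $f_1,\dots,f_g,\ell$ is a system of parameters of the regular local ring $\sO[[x_1,\dots,x_g]]$. It is therefore a regular sequence, so $\ell$ is not a zero divisor in $\sfR$.
\end{proof}

\subsection{An R=T theorem at almost all primes}

In this subsection, we prove Theorem \ref{th:main}. Let $\Lambda_0$ be the finite set of $\lambda$ such that $\ell<2(N+1)$, or $\ell-1\leq N(b-a)$, or $\ell$ is an exception in Lemma \ref{le:isolated}.

\begin{proof}[Proof of Theorem \ref{th:main}]
The last assertion is Lemma \ref{le:supercuspidal}. Take $\lambda\notin\Lambda\cup\Lambda_0$ and $\sO=O_\lambda$. Extend a lattice in $\rho_{\Pi,\lambda}$ to $\sG_N(\sO)$, and let $\bar r=\bar r_{\Pi,\lambda}$ be the reduction. Assumption \ref{as:global} holds by Lemma \ref{le:cyclotomic}, and $\sfR_\lambda$ is the ring $\sfR$ of \S\ref{ss:flat}.

For (1), take $x\colon\sfR\to\Ql$. The representation $\Pi'$ of Proposition \ref{pr:quoted}(2) has weights $\xi$ and is unramified outside $\Sigma^+$, by Proposition \ref{pr:galois}. So $\Pi'\simeq\Pi$ by Lemma \ref{le:isolated}. Since $\sfR$ is generated by traces, there is only one such $x$. Thus the finite $E_\lambda$-algebra $\sfR[1/\ell]$ is local, with residue field $E_\lambda$. A tangent vector $\sfR\to E_\lambda[\varepsilon]/(\varepsilon^2)$ defines a class that is crystalline above $\ell$, hence zero by Proposition \ref{pr:quoted}(3). The traces of the corresponding representation are then constant, so the tangent vector is zero. Therefore $\sfR[1/\ell]=E_\lambda$. By Proposition \ref{pr:flat}, $\sfR$ is a finite $O_\lambda$-subalgebra of $E_\lambda$, that is, $\sfR=O_\lambda$.

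For (2), the module $H_\lambda$ is nonzero and finite free over $O_\lambda$ by Proposition \ref{pr:cohomology}. Every $\Pi'$ contributing to it is unramified outside $\Sigma^+$, hence isomorphic to $\Pi$ by Lemma \ref{le:isolated}. So the Hecke operators act on $H_\lambda$ by scalars, and $\sfT_\lambda=O_\lambda$. The unique $O_\lambda$-algebra map $\sfR_\lambda\to\sfT_\lambda$ is an isomorphism. It carries the universal deformation to $\rho_{\Pi,\lambda}$, and so matches Frobenius polynomials with Hecke polynomials.
\end{proof}

\begin{remark}
The hypothesis $d(\rV)\leq 1$ served only to show that $H_\lambda$ is torsion free. Theorem \ref{th:main}(2) holds for every pair with that property.
\end{remark}

\section{Rigidity}\label{ss:4}

We keep the notation fixed at the beginning of Section \ref{ss:3}.

\subsection{A cohomological criterion for minimal ramification}

In this subsection, we take $v\nmid\ell$ and assume $\ell\geq N$. We replace $\sO$ by a sufficiently large unramified extension.

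We recall the definition from \cite[\S2.4.4]{CHT08}. Let $P_w$ be the kernel of the surjection from the inertia group at $w$ to $\dZ_\ell$. An irreducible constituent $\tau$ of $\bar\rho|_{P_w}$ has a unique lifting $\tilde\tau$ to $\sO$. This extends uniquely, with determinant of order prime to $\ell$, to the stabilizer $I_\tau$ of $\tau$ in the inertia group. For a lifting $\rho$, a generator $t_\tau$ of $I_\tau/P_w\simeq\dZ_\ell$ acts on the free module $\Hom_{P_w}(\tilde\tau,\rho)$. One calls $\rho$ \emph{minimally ramified} if, for every $\tau$, the operator $t_\tau-1$ is a nilpotent Jordan matrix in some basis. By \cite[Corollary~2.4.21]{CHT08}, this defines a formally smooth problem $\sD^\mnm_w$ with $\dim\rL(\sD^\mnm_w)=\dim\rH^0(F_w,\ad\bar r)$. We call $r$ minimally ramified if $r^\natural$ is.

\begin{remark}
This agrees with \cite[Definition~3.4.8]{LTXZZ}. That definition asks that $X\coloneqq\log t_\tau$ be conjugate to a nilpotent lifting $X_0$ over $\sO$ of constant Jordan type. The only difference is that for certain $\tau$ the module carries a symmetric or alternating form, for which $X$ and $X_0$ are skew, and the conjugating element must be an isometry congruent to $1$. This is automatic. Indeed, write $X=gX_0g^{-1}$. The centralizer of a Jordan matrix is smooth, so we may take $g\equiv 1$. Taking adjoints shows that $g^*g$ commutes with $X_0$. Then $g(g^*g)^{-1/2}$ is an isometry as required.
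\end{remark}

\begin{proposition}\label{pr:criterion}
Every lifting of $\bar r|_{\Gamma_{F^+_v}}$ is minimally ramified if and only if $\rH^2_v=0$.
\end{proposition}

\begin{proof}
The condition $\sD^\mnm_w$ is preserved by duality, by unramified twists, and by conjugation in $\Gamma_{F^+_v}$. So $\sD^\mnm_v$ is formally smooth by Lemma \ref{le:average}. Being a smooth closed formal subscheme, it is the whole lifting space if and only if $\rL(\sD^\mnm_v)=\rH^1_v$.

The condition depends only on the restriction to inertia. So $\rL(\sD^\mnm_w)$ contains the unramified classes, and it contains no others for dimension reasons. As $\ell$ is odd, $\rL(\sD^\mnm_v)$ is then the unramified subspace of $\rH^1_v$, of dimension $h^0_v$. We conclude by the formula $h^1_v=h^0_v+h^2_v$.
\end{proof}

\subsection{Rigidity at almost all primes}

In this subsection, we recover \cite[Theorem~4.2.6]{LTXZZ}. Let $\Sigma^+_\mnm\supseteq\Sigma^+_\bad$ and $\Sigma^+_\lr$ be disjoint finite sets of finite places not above $\ell$. Suppose that each $v\in\Sigma^+_\lr$ is inert in $F$, with $\|v\|^2\not\equiv 1\bmod\ell$.

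\begin{definition}[{\cite[Definition~3.6.1]{LTXZZ}}]
The homomorphism $\bar r$ is \emph{rigid for $(\Sigma^+_\mnm,\Sigma^+_\lr)$} if
\begin{enumerate}
\item at $v\in\Sigma^+_\mnm$, all of its liftings are minimally ramified;
\item at $v\in\Sigma^+_\lr$, both $\|v\|^{-N}$ and $\|v\|^{2-N}$ are simple eigenvalues of $\bar\rho(\phi_w)$;
\item above $\ell$, the representation $\bar\rho$ is Fontaine--Laffaille with regular weights;
\item it is unramified at the remaining finite places.
\end{enumerate}
\end{definition}

\begin{theorem}
In the setting of Theorem \ref{th:main}, take $\lambda\notin\Lambda\cup\Lambda_0$. Then $\bar\rho_{\Pi,\lambda}|_{\Gamma_{F(\zeta_\ell)}}$ is absolutely irreducible, and $\bar r_{\Pi,\lambda}$ is rigid for $(\Sigma^+,\emptyset)$. If $\Pi$ has a supercuspidal component, this covers all but finitely many $\lambda$.
\end{theorem}

\begin{proof}
In view of Proposition \ref{pr:galois} and Lemmas \ref{le:supercuspidal} and \ref{le:cyclotomic}, only condition (1) remains. Since $\sfR_\lambda=O_\lambda$, we have $g=0$ in Lemma \ref{le:relations}. So $\rH^2_v=0$ for $v\in\Sigma^+$, and Proposition \ref{pr:criterion} applies.
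\end{proof}

\subsection{An R=T theorem at a rigid prime}\label{ss:fixed}

In this subsection, we recover \cite[Theorem~3.6.3]{LTXZZ}. The proof does not use Proposition \ref{pr:quoted}.

Fix conjugate self-dual weights $\xi$, with $\sL_\xi$ defined over $\sO$. Let $\bar r$ be rigid for $(\Sigma^+_\mnm,\Sigma^+_\lr)$, and put $S\coloneqq\Sigma^+_\mnm\cup\Sigma^+_\lr\cup\Sigma^+_\ell$. For $v\in\Sigma^+_\lr$ with $q=\|v\|$, a lifting decomposes under $\phi_w$ as $M_0\oplus M_1$, where $M_0$ lifts the sum of the eigenlines for $q^{-N}$ and $q^{2-N}$. The problem $\sD^\ram_v$ asks that inertia preserve $M_0$ and act trivially on $M_1$, and that $\phi_w$ have characteristic polynomial $(T-q^{-N})(T-q^{2-N})$ on $M_0$. Now let $\sfR$ classify the deformations that are unramified outside $S$, lie in $\sD^\FL_v$ above $\ell$, and lie in $\sD^\ram_v$ at $\Sigma^+_\lr$.

Let $\rV$ be a hermitian space of rank $N$ that is not split at the places in $\Sigma^+_\lr$. Let $\rK=\prod_v\rK_v$ be neat, special maximal at $\Sigma^+_\lr$, and the stabilizer of a self-dual lattice outside $\Sigma^+_\mnm\cup\Sigma^+_\lr$. Take a finite set $\Sigma\supseteq S$, and let $\fm$ be the maximal ideal attached to $\bar\rho$ of the Hecke algebra $\dT^\Sigma$ away from $\Sigma$. Put $H\coloneqq\rH^{d(\rV)}(\Sh(\rV,\rK),\sL_\xi)_\fm$, and let $\sfT$ be the image of $\dT^\Sigma$ in $\End(H)$.

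\begin{theorem}\label{th:fixed}
In this situation, suppose that $H\neq 0$, that $\Sigma^+_\lr$ is empty when $N$ is odd, and that
\begin{enumerate}
\item[(a)] $\ell\geq\max\{2(N+1),b-a+2\}$ is unramified in $F$;

\item[(b)] $\bar\rho|_{\Gamma_{F(\zeta_\ell)}}$ is absolutely irreducible;

\item[(c)] $\rH^i(\Sh(\rV,\rK'),\sL_\xi/\lambda)_{\fm\cap\dT^{\Sigma'}}=0$ for $i\neq d(\rV)$, whenever $\Sigma'\supseteq\Sigma$ is finite and the open subgroup $\rK'\subseteq\rK$ agrees with $\rK$ outside $\Sigma'$.
\end{enumerate}
Then there is a canonical isomorphism $\sfR\xrightarrow{\sim}\sfT$ of local complete intersections, $H$ is finite free over $\sfT$, and $\mu\equiv N\bmod 2$.
\end{theorem}

We may assume that $k$ contains the eigenvalues of all elements of $\bar\rho(\Gamma_F)$. By (c), at each level $\rK'$ the localized integral cohomology is concentrated in degree $d(\rV)$ and is torsion free. So $\bar\rho$ is automorphic by Proposition \ref{pr:cohomology}. Then $\mu\equiv N\bmod 2$ by Proposition \ref{pr:galois}(3) and \S\ref{ss:selfdual}, and \eqref{eq:h0} holds. For the other assertions, we use the following criterion. It requires only one set of auxiliary primes, and only upper bounds on tangent spaces.

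\begin{proposition}[{\cite[Theorem~1.1]{Bro17}}]\label{pr:brochard}
Let $A\to B$ be a local homomorphism of Noetherian local rings, with the embedding dimension of $B$ at most that of $A$. Let $M$ be a nonzero finite $B$-module that is flat over $A$. Then $M$ is free over $B$, and $B/\fm_AB$ is an Artinian complete intersection.
\end{proposition}

\begin{lemma}\label{le:lr}
Take $v\in\Sigma^+_\lr$.
\begin{enumerate}
\item We have $\dim\rL(\sD^\ram_v)\leq h^0_v$.

\item If $\pi$ and $\Pi'$ are as in Proposition \ref{pr:cohomology}(1) and $\pi_v^{\rK_v}\neq 0$, then $\rho_{\Pi',\iota}$ satisfies $\sD^\ram_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), evaluate a class in $\rL(\sD^\ram_v)$ on a generator of tame inertia. We get $x\in\End(\bar M_0)$ with $\phi_vx=qx$. As $q^2\neq 1$ in $k$, such $x$ are off-diagonal and form an isotropic subspace for the trace form. So they span at most a line. It remains to find an unramified class outside $\rL(\sD^\ram_v)$. Let $p_1,p_2$ be the projectors onto the two eigenlines. The eigenvalues have product $\chi(\phi_w)$, so $\phi_vp_1=-p_2$ and $\phi_vp_2=-p_1$. The unramified cocycle $\phi_v\mapsto p_1-p_2$ therefore multiplies the two eigenvalues of $\phi_w$ by $1\pm2\varepsilon$, which violates $\sD^\ram_v$.

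For (2), the representation $\pi_v$ is tempered and $\rK_v$-spherical. So it is a summand of a unitary unramified principal series \cite{Mac71}, induced from $(F_w^\times)^{N/2-1}$ times an anisotropic $\rU(2)$. The trivial representation of the last factor has the Steinberg parameter. Hence the parameter of $\Pi'_w$ is the sum of the two-dimensional Steinberg parameter and unramified characters. By Proposition \ref{pr:galois}(2), $\phi_w$ has eigenvalues $q^{-N}$ and $q^{2-N}$ on the first summand. That summand is therefore $M_0$, and (2) follows.
\end{proof}

An \emph{auxiliary place} is a place $v\notin\Sigma$ that splits completely in $F(\zeta_\ell)$, together with an eigenvalue $\alpha_v$ of $\bar\rho(\phi_w^{-1})$. Let $p_v$ be the projector onto its generalized eigenspace, and $\Delta_v$ the largest quotient of $O_{F_w}^\times$ of $\ell$-power order. For a finite set $Q$ of auxiliary places, we define $\sfR_Q$ as we did $\sfR$, but allow at $v\in Q$ the liftings $s\oplus\psi$ in which $\psi$ lifts the image of $p_v$, inertia acts on $\psi$ by scalars, and $s$ is unramified. These scalars make $\sfR_Q$ an algebra over $\sO[\Delta]$, where $\Delta\coloneqq\prod_{v\in Q}\Delta_v$. We have $\sfR_Q\otimes_{\sO[\Delta]}\sO=\sfR$.

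\begin{lemma}\label{le:auxiliary}
There is a set $Q$ for which $\sfR_Q/\lambda$ has embedding dimension at most $|Q|$.
\end{lemma}

\begin{proof}
The tangent space is a Selmer group. Its local condition at $v\in Q$ is that inertia be sent into $kp_v$, and has dimension $h^0_v+1$. The dual condition consists of the unramified classes $y$ with $\tr(p_vy(\phi_w))=0$. Apply the Greenberg--Wiles formula \cite[(8.7.9)]{NSW}. The terms at $\ell$ and at infinity cancel, by Proposition \ref{pr:fl} and \eqref{eq:h0}. The terms at $\Sigma^+_\mnm$ vanish by Proposition \ref{pr:criterion}, and those at $\Sigma^+_\lr$ are nonpositive by Lemma \ref{le:lr}(1). So it suffices to make the dual Selmer group vanish. By induction, it suffices to find, for a nonzero class $y$ in that group, a new auxiliary place with $\tr(p_vy(\phi_w))\neq 0$.

Let $G$ and $\Gamma'$ be the image and kernel of $\bar r$ on $\Gamma_{F^+(\zeta_\ell)}$. By \cite[Lemma~2.4]{Tho12}, $G$ is adequate. In particular $\rH^1(G,\ad\bar r)=0$, and for every nonzero submodule $W\subseteq\ad\bar r$ there are $\sigma\in\Gamma_{F(\zeta_\ell)}$ and a projector $p$ onto a generalized eigenspace of $\bar\rho(\sigma)$ with $\tr(pW)\neq 0$. By the first property, $y(\Gamma')$ spans a nonzero submodule $W$. Take $\sigma$ and $p$ for this $W$. Since $y(\tau\sigma)=y(\tau)+y(\sigma)$ for $\tau\in\Gamma'$, we may arrange that $\tr(py(\sigma))\neq 0$. The Chebotarev density theorem now provides the place.
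\end{proof}

Fix such a set $Q$. For a level $\rK'\subseteq\rK$ that differs from $\rK$ only at $Q$, let $H(\rK')$ be the middle cohomology localized at $\fm\cap\dT^{\Sigma\cup Q}$. We have $H(\rK)=H$ by Proposition \ref{pr:cohomology}(1) and torsion freeness.

For $v\in Q$, let $d$ be the multiplicity of $\alpha_v$ and $\varpi$ a uniformizer. Let $\rK_{v,0}\subseteq\rK_v=\GL_N(O_{F_w})$ be the lower parahoric subgroup of type $(N-d,d)$. Let $\rK_{v,1}$ be the kernel of the map $\rK_{v,0}\to\Delta_v$ given by the determinant of the second block. The operators
\[
U_j\coloneqq[\rK_{v,i}\diag(1_{N-j},\varpi1_j)\rK_{v,i}],\qquad 1\leq j\leq d,
\]
commute with each other and with $\Delta_v$, and are compatible for $i=0,1$. Let $e_v$ be the idempotent cutting out the part on which every $U_j-\binom{d}{j}\tilde\alpha_v^j$ is topologically nilpotent, where $\tilde\alpha_v\in\sO$ lifts $\alpha_v$. Let $\rK_i(Q)$ be the level with components $\rK_{v,i}$ at $Q$, and put $H_i\coloneqq(\prod_{v\in Q}e_v)H(\rK_i(Q))$. The next lemma is in substance \cite[Propositions~5.9 and~5.12]{Tho12}; we include the argument.

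\begin{lemma}\label{le:thorne}
The Galois representation of every $\pi$ contributing to $H_1$ has the form $s\oplus\psi$ at $v\in Q$, with inertia acting on $\psi$ through the character by which $\Delta_v$ acts on that contribution. Moreover, $\prod_ve_v\colon H\to H_0$ is an isomorphism.
\end{lemma}

\begin{proof}
We treat one place $v$ at a time. The space $\pi_v^{\rK_{v,1}}$ surjects onto the corresponding invariants in the Jacquet module for $\GL_{N-d}\times\GL_d$, compatibly with the $U_j$, and $U_d$ is nilpotent on the kernel \cite[\S\S6--7]{BK98}. Let $\sigma_1\boxtimes\sigma_2$ be a constituent of the normalized Jacquet module contributing to $e_v\pi_v^{\rK_{v,1}}$. Then $\sigma_1$ is unramified, and $\sigma_2$ is unramified up to a twist whose restriction to $O_{F_w}^\times$ gives the action of $\Delta_v$. Up to an integral power of $\|v\|\equiv 1\bmod\ell$, the operator $U_j$ acts by the $j$-th elementary symmetric function of the eigenvalues of $\phi_w^{-1}$ belonging to $\sigma_2$. So these eigenvalues reduce to $\alpha_v$, and those belonging to $\sigma_1$ do not.

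The two cuspidal supports are therefore unlinked. By \cite{Zel80} and the geometric lemma, $\pi_v$ is the irreducible induction of $\sigma_1\boxtimes\sigma_2$, and no other constituent contributes. This gives the first assertion. Every unramified $\pi_v$ under consideration is such an induction. So $e_v\pi_v^{\rK_{v,0}}$ is a line if $\pi_v$ is unramified, and is zero otherwise. Thus $H$ and $H_0$ have the same rank.

It remains to see that $e_v$ is injective on $H/\lambda$. The Iwahori subgroup has index congruent to $N!$ in $\rK_v$, so $H/\lambda$ embeds into the analogous space at Iwahori level. As $\|v\|=1$ in $k$, the Bernstein presentation identifies the Iwahori--Hecke algebra over $k$ with $k[\dZ^N\rtimes\mathfrak S_N]$. On $\rK_{v,0}$-invariants, $U_j$ is the $j$-th elementary symmetric function of the last $d$ generators of $\dZ^N$. The generalized eigenspaces of $\dZ^N$ are indexed by the orderings of the eigenvalues of $\bar\rho(\phi_w^{-1})$, and $\mathfrak S_N$ permutes them transitively. A nonzero $x\in H/\lambda$ is fixed by $\mathfrak S_N$, so all of its components are nonzero. Now $e_vx$ is the sum of the components whose last $d$ entries are $\alpha_v$, hence is nonzero.
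\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fixed}]
By Proposition \ref{pr:cohomology}, Lemma \ref{le:lr}(2), and Lemma \ref{le:thorne}, each $\pi$ contributing to $H_1$ defines a $\Ql$-point of $\sfR_Q$. So $\sfR_Q$ acts on $H_1\otimes\Ql$, extending the action of $\sO[\Delta]$. As in \S\ref{ss:flat}, $\sfR_Q$ is topologically generated by the traces of Frobenius elements outside $\Sigma\cup Q$. These act as Hecke operators, so $\sfR_Q$ preserves $H_1$. In the same way we obtain a map $\sfR\to\sfT$, which is surjective by the Satake isomorphism.

Since $\rK$ is neat, $\Sh(\rV,\rK_1(Q))\to\Sh(\rV,\rK_0(Q))$ is a Galois covering with group $\Delta$. By (c), the Hochschild--Serre spectral sequence gives
\[
\rH^1(\Delta,H(\rK_1(Q))/\lambda)=0,\qquad H(\rK_1(Q))^\Delta=H(\rK_0(Q)).
\]
As $\Delta$ is an $\ell$-group, $H(\rK_1(Q))/\lambda$ is free over $k[\Delta]$. Hence $H(\rK_1(Q))$ and its summand $H_1$ are free over $\sO[\Delta]$. The norm map and Lemma \ref{le:thorne} now give Hecke equivariant isomorphisms $H_1\otimes_{\sO[\Delta]}\sO\simeq H_1^\Delta=H_0\simeq H$.

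The ring $k[\Delta]$ has embedding dimension $|Q|$. By Lemma \ref{le:auxiliary}, Proposition \ref{pr:brochard} applies to $k[\Delta]\to\sfR_Q/\lambda$ and $H_1/\lambda$. It shows that $\sfR/\lambda$ is an Artinian complete intersection, over which $H/\lambda$ is free. Since $H$ is flat over $\sO$, Nakayama's lemma implies that $H$ is free over $\sfR$. So $\sfR$ is a finite flat complete intersection over $\sO$, and $\sfR\to\sfT$ is injective as well as surjective.
\end{proof}

\end{document}
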